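\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\hel}{H_{\mathrm{el}}}
\newcommand{\ph}{\varphi}
\newcommand{\pel}{\varphi_{\mathrm{el}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uf}{\underline{f}}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}
\newcommand{\wt}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Coherent States and the Atomic Photoeffect\\ in Non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griesemer and Zenk proved that first-order perturbation theory in the dipole
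approximation gives the leading term, in the fine-structure constant $\alpha$,
for the photo-ionization of a one-electron atom in non-relativistic QED. We give
a short proof of their theorem, for any number of incident photons and with the
same error bound. The photons are first replaced by a coherent state, which is
created by a unitary operator and acts on the electron as a classical pulse.
The $N$-photon formula is then a Fourier coefficient with respect to the phase
of the pulse. This removes all multi-photon commutator estimates and all
$\alpha$-uniform bounds on higher powers of the field energy.
\end{abstract}

\section{Introduction}

The photoelectric effect is the traditional argument for the existence of
photons, yet its textbook calculation treats light as a classical wave, in the
dipole approximation and to first order. Griesemer and Zenk \cite{GZ} showed that
the outcome of this calculation is correct, to leading order in the
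fine-structure constant, when the radiation is quantized and consists of finitely
many photons. The purpose of this note is to obtain their result directly from
the calculation with a classical wave.

We use the model and the units of \cite{GZ}. Let $\F$ be the symmetric Fock space
over $L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$, number operator $N_f$ and
field energy $H_f=\mathrm d\Gamma(\omega)$, $\omega(k)=|k|$. The Hamiltonian on
$L^2(\R^3)\otimes\F$ is
\[
  H_\alpha=\big(p+\alpha^{3/2}A(\alpha x)\big)^2+V+H_f,\qquad p=-i\nabla,
\]
where
\[
  A(y)=a(G_y)+a^*(G_y),\qquad
  G_y(k,\lambda)=\frac{\kappa(k)}{\sqrt{2|k|}}\,\eps(k,\lambda)\,e^{-ik\cdot y}.
\]
The cutoff $\kappa$ is a Schwartz function, and the real polarization vectors
$\eps(k,1)$, $\eps(k,2)$ are orthonormal and orthogonal to $k$. The hypotheses on
$V$, given in Section~\ref{sec:hyp}, cover Coulomb potentials of static nuclei. We
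write $\hel=-\Delta+V$ and $E_\alpha=\inf\sigma(H_\alpha)$. Let $\pel$ be the
normalized ground state of $\hel$, let $\Phi_0=\pel\otimes\Omega$, and let
$\Phi_\alpha$ be a normalized ground state of $H_\alpha$ with
$\sprod{\Phi_\alpha}{\Phi_0}\ge0$.

Photon wave functions are taken from the vector space
\[
  \cD=\Big\{f\in L^2(\R^3\times\{1,2\}):\
  \eps f:=\sum_{\lambda}\eps(\cdot,\lambda)f(\cdot,\lambda)
  \in C_0^2(\R^3\setminus\{0\},\C^3)\Big\}.
\]
For $\uf=(f_1,\dots,f_N)\in\cD^N$ put $a^*(\uf)=a^*(f_1)\cdots a^*(f_N)$, and let
the subscript $t$ denote multiplication of each wave function by $e^{-i\omega t}$.
The incoming $(-)$ and outgoing $(+)$ scattering states are
\begin{equation}\label{eq:scatt}
  a^*_\pm(\uf)\Phi_\alpha=a_\pm^*(f_1)\cdots a_\pm^*(f_N)\Phi_\alpha
  =\lim_{t\to\pm\infty}e^{i(H_\alpha-E_\alpha)t}a^*(\uf_t)\Phi_\alpha .
\end{equation}
Finally, let $p(s)=e^{i\hel s}pe^{-i\hel s}$, $A(0,s)=e^{iH_fs}A(0)e^{-iH_fs}$ and
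$\mathbf E(0,s)=-i[H_f,A(0,s)]$. The first result is the reduction formula
\cite[Theorem~1.1]{GZ}.

\begin{theorem}\label{thm:red}
For every $N\ge1$ and $\uf\in\cD^N$, as $\alpha\to0$,
\[
  a_+^*(\uf)\Phi_\alpha-a_-^*(\uf)\Phi_\alpha
  =i\alpha^{3/2}\int_{-\infty}^\infty
  2p(s)\pel\otimes[A(0,s),a^*(\uf)]\Omega\,ds+\cO(\alpha^{5/2}),
\]
where the three vector components are summed over.
\end{theorem}

To state the main theorem, let $\ph_q$, $q\in\R^3$, be any family of generalized
eigenfunctions of $\hel$ in the sense of \cite{GZ}. With
$\wt x=(1+|x|^2)^{1/2}$, this means the following.
\begin{itemize}
\item[(i)] $\wt q^{-2}\wt x^{-2}\ph_q(x)$ belongs to $L^2(\R^6)$, so that
$\sprod{\ph_q}{\psi}$ is defined for $\psi\in D(|x|^2)$ and almost all $q$.
\item[(ii)] $\int|\sprod{\ph_q}{\psi}|^2d^3q=\|\one_{ac}(\hel)\psi\|^2$ for
$\psi\in D(|x|^2)$.
\item[(iii)] $\sprod{\ph_q}{F(\hel)\psi}=F(q^2)\sprod{\ph_q}{\psi}$ almost
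everywhere, whenever $F$ is a Borel function, $\psi\in D(F(\hel))$, and both
$\psi$ and $F(\hel)\psi$ lie in $D(|x|^2)$.
\end{itemize}

\begin{theorem}\label{thm:main}
For $f\in\cD$ let
\[
  P^{(3)}(f)=\int_{\R^3}d^3q\,\bigg|\sprod{\ph_q}{x\pel}\cdot
  \int_{-\infty}^\infty e^{i(q^2-E_0)t}
  \sprod{\Omega}{\mathbf E(0,t)a^*(f)\Omega}\,dt\bigg|^2 .
\]
Let $f_1,\dots,f_n\in\cD$ be orthonormal, let $m_1,\dots,m_n\in\N$, and put
$\Phi^\pm_\alpha=\prod_{l}(m_l!)^{-1/2}a_\pm^*(f_l)^{m_l}\Phi_\alpha$. Then, as
$\alpha\to0$,
\begin{equation}\label{eq:main}
  \big\|\one_{ac}(\hel)\big(\Phi_\alpha^--\Phi_\alpha^+\big)\big\|^2
  =\alpha^3\sum_{l=1}^n m_lP^{(3)}(f_l)+\cO(\alpha^4).
\end{equation}
\end{theorem}

This is the main result of \cite{GZ} in its general form; their Theorem~1.3 is the
case of one photon. They interpret the leading term of \eqref{eq:main} as an
ionization probability by means of a separate statement,
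\cite[Theorem~1.2]{GZ}, which assumes asymptotic completeness of Rayleigh
scattering. That statement plays no role in \eqref{eq:main} and is not treated
here.

The proof in \cite{GZ} applies Cook's method to the unbounded operator
$a^*(\uf_t)$. It therefore needs estimates on commutators and double commutators
with products of creation operators. These rest on bounds, uniform in $\alpha$, for
$\Phi_\alpha$ and $\Phi_\alpha-\Phi_0$ weighted by arbitrary powers of $H_f$, which
are obtained by commutator expansions and the Helffer--Sj\"ostrand formula. We apply
Cook's method to the \emph{unitary} Weyl operator $U(f_t)$ instead. Conjugation
with $U(f_t)$ only adds a classical field to $A$, and the factor $U(f_t)$ drops out
of norms. What remains to be known about the ground state is that it is localized
and that its velocity vector $(p+\alpha^{3/2}A)\Phi_\alpha$ is close to $p\Phi_0$.
Both facts are proved in the appendix. The photon number enters only afterwards,
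through an average over the phase of $f$. Beyond textbook material, we quote only
the existence of the objects that occur in the theorems, at fixed $\alpha$. Every
estimate on their dependence on $\alpha$ is proved below.

Earlier rigorous work on the photoeffect, in simplified models, is due to Bach,
Klopp and Zenk \cite{BKZ} and to Zenk \cite{Z}. As in those papers and in
\cite{GZ}, we compare a Cook integral with its non-interacting counterpart. The
equivalence of a coherent state with a classical external field is familiar from
quantum optics \cite{M}, and asymptotic Weyl operators for this model appear in
\cite{FGS}. Recovering states of fixed particle number from coherent states by
phase averaging is a device used by Rodnianski and Schlein \cite{RS} in mean-field
dynamics. The estimates in the appendix are known, and their proofs follow Agmon's
method and the soft-photon bounds of \cite{BFS,GLL,FGSi}. The contribution of this
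note is to combine these tools so that the many-photon analysis of \cite{GZ} is no
longer needed.

\section{Notations and Hypotheses}\label{sec:hyp}

\noindent\textbf{Hypotheses.} \emph{$V\in L^2_{\rm loc}(\R^3)$ is real,
$V(x)\to0$ as $|x|\to\infty$, and $E_0=\inf\sigma(\hel)<0$.}

\medskip
The further conditions on derivatives of $V$ in \cite{GZ} ensure that a family
$\ph_q$ exists; our proof does not use them. Under the above hypotheses, $V$ is
infinitesimally $\Delta$-bounded, $C_0^\infty(\R^3)$ is a core of $\hel$, and $E_0$
is a simple isolated eigenvalue. As in \cite{GZ}, the statements of the theorems
rely on the following existence results.
\begin{itemize}
\item[(E1)] $H_\alpha$ is self-adjoint on $D(H_0)=D(-\Delta)\cap D(H_f)$ \cite{HH},
and $E_\alpha$ is an eigenvalue \cite{BFS,GLL}.
\item[(E2)] For fixed $\alpha$, every $N$, and all $f_1,\dots,f_N$ with
$(\omega+\omega^{-1/2})f_l\in L^2$, the limits in \eqref{eq:scatt} exist and equal
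the indicated products of the asymptotic operators
$a^*_\pm(f)=\lim_{t\to\pm\infty} e^{iH_\alpha t}a^*(f_t)e^{-iH_\alpha t}$ applied to
$\Phi_\alpha$ \cite[Theorem~1.1]{GZ0}.
\end{itemize}

Throughout, $0\le\alpha\le\alpha_0$ with $\alpha_0\le 1$ small. We abbreviate
\begin{gather*}
  g=\alpha^{3/2},\qquad \Pi=p+gA(\alpha x),\qquad \Phi=\Phi_\alpha,\\
  K=H_\alpha-E_\alpha,\qquad h=\hel-E_0,\qquad K_0=h+H_f .
\end{gather*}
The operators $K$, $h$ and $K_0$ are non-negative. Constants $C$ may depend on
$V$, $\kappa$ and the photon wave functions, but not on $\alpha$ or on time. The
dot product on $\C^3$ is bilinear.

For $f\in\cD$ the Weyl operator $U(f)=\exp(a^*(f)-a(f))$ is unitary and leaves
$D(H_f)$ invariant. It satisfies the standard identities
\begin{align}
  U(f_t)&=e^{-iH_ft}U(f)e^{iH_ft},\label{eq:W1}\\
  U(f)^*A(y)U(f)&=A(y)+2\operatorname{Re}\sprod{G_y}{f},\label{eq:W2}\\
  U(f)\psi&=e^{-\|f\|^2/2}\sum_{m\ge0}\frac{a^*(f)^m}{m!}\psi
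  \qquad\text{if } a(f)\psi=0.\label{eq:W3}
\end{align}

\section{Coherent scattering states}

The classical pulse associated with $f\in\cD$ is the divergence-free field
\[
  \cA(s,y)=2\operatorname{Re}\sprod{G_y}{f_s}.
\]
In polar coordinates, with $d\sigma$ the surface measure,
\begin{equation}\label{eq:j}
  \sprod{G_y}{f_s}=\int_0^\infty j_y(r)e^{-irs}dr,\qquad
  j_y(r)=\int_{|k|=r}\frac{\overline{\kappa(k)}}{\sqrt{2r}}\,
  (\eps f)(k)\,e^{ik\cdot y}d\sigma(k).
\end{equation}
The functions $j_y$ and $\nabla_yj_y$ are supported in a fixed compact subset of
$(0,\infty)$, and their $C^2$-norms in $r$ are at most $C\wt y^2$. Two integrations
by parts therefore give the second of the bounds
\begin{equation}\label{eq:pulse}
  |\cA(s,y)|\le C,\qquad
  |\cA(s,y)|+|\nabla_y\cA(s,y)|\le C\wt y^2\wt s^{-2};
\end{equation}
the first is obvious. We write $j=j_0$, extend it by zero to $\R$, and define
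\begin{equation}\label{eq:xi}
  \xi(f):=\int_{-\infty}^\infty2\sprod{G_0}{f_s}\cdot p(s)\pel\,ds
  =4\pi\,j(h)\cdot p\pel .
\end{equation}
The equality follows from $p(s)\pel=e^{ihs}p\pel$, the spectral theorem and Fourier
inversion. Note that $\xi(f)$ is complex linear in $f$.

\begin{proposition}\label{prop:coh}
For $f\in\cD$ the limits $\Psi_\pm(f)=\lim_{t\to\pm\infty}e^{iKt}U(f_t)\Phi$ exist,
and
\begin{equation}\label{eq:coh}
  \big\|\Psi_+(f)-\Psi_-(f)-ig\,\xi(f)\otimes U(f)\Omega\big\|\le Cg\alpha .
\end{equation}
The same constant serves for all $e^{i\theta}f$, $\theta\in\R$.
\end{proposition}

\begin{proof}
The operator $U(f_s)$ leaves $D(H_0)$ invariant and commutes with $V$. Using
\eqref{eq:W1} and $K\Phi=0$, and then \eqref{eq:W2} and
$\operatorname{div}\cA=0$, we find
\[
  \frac{d}{ds}e^{iKs}U(f_s)\Phi=ie^{iKs}[\Pi^2,U(f_s)]\Phi
  =ig\,e^{iKs}U(f_s)v_\alpha(s),
\]
where
\[
  v_\alpha(s)=2\cA(s,\alpha x)\cdot\Pi\Phi+g|\cA(s,\alpha x)|^2\Phi .
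\]
We set $\alpha=0$ first in $v_\alpha$ and then in $K$. Since
$v_0(s)=2\cA(s,0)\cdot p\Phi_0$, the bounds \eqref{eq:pulse} and
Lemma~\ref{lem:gs}(a),(c) give
\begin{equation}\label{eq:err1}
  \|v_\alpha(s)-v_0(s)\|\le\frac{C}{\wt s^{2}}
  \Big(\alpha\|\wt x^3\Pi\Phi\|+\|\Pi\Phi-p\Phi_0\|+g\|\wt x^2\Phi\|\Big)
  \le\frac{C\alpha}{\wt s^{2}} .
\end{equation}
In particular $\|v_\alpha(s)\|$ is integrable, so the limits exist. Next,
\[
  U(f_s)v_0(s)=2\cA(s,0)\cdot p\pel\otimes e^{-iH_fs}U(f)\Omega,
\]
with $p\pel\in H^1$ and $U(f)\Omega\in D(H_f)$. By \eqref{eq:duhamel}, unitarity,
and $\min\{1,g|s|\}\le(g|s|)^{2/3}$,
\begin{equation}\label{eq:err2}
  \big\|(e^{iKs}-e^{iK_0s})U(f_s)v_0(s)\big\|
  \le C\frac{\min\{1,g|s|\}}{\wt s^{2}}\le C\alpha\frac{|s|^{2/3}}{\wt s^{2}} .
\end{equation}
Both \eqref{eq:err1} and \eqref{eq:err2} have integrals $\cO(\alpha)$. Hence
\[
  \Psi_+(f)-\Psi_-(f)=ig\int_{-\infty}^\infty
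  2\cA(s,0)\cdot e^{ihs}p\pel\,ds\otimes U(f)\Omega+\cO(g\alpha).
\]
By \eqref{eq:j}, for $r\ge0$,
\[
  \int_{-\infty}^\infty e^{irs}\cA(s,0)\,ds
  =2\pi\big(j(r)+\overline{j(-r)}\big)=2\pi j(r).
\]
As $h\ge0$, the integral in the preceding formula is $\xi(f)$, which proves
\eqref{eq:coh}. The function $f$ entered the estimates only through the constants
in \eqref{eq:pulse} and through $\|(H_f+1)U(f)\Omega\|$. These do not depend on the
phase of $f$.
\end{proof}

The $N$-photon scattering states are Fourier coefficients of the coherent ones.
This is an exact identity at fixed $\alpha$.

\begin{lemma}\label{lem:avg}
Let $f\in\cD$, $\|f\|=1$, and $c_N=N!\sqrt e/2\pi$. Then
\[
  a_\pm^*(f)^N\Phi=c_N\int_0^{2\pi}e^{-iN\theta}\Psi_\pm(e^{i\theta}f)\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $b=a(f_t)$ and
$B_t=c_N\int_0^{2\pi}e^{-iN\theta}U(e^{i\theta}f_t)\,d\theta$. By \eqref{eq:scatt}
and dominated convergence, it suffices to show that $(b^{*N}-B_t)\Phi\to0$ as
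$t\to\pm\infty$.

By \eqref{eq:W3}, $B_t=b^{*N}$ on $\ker b$. We may therefore replace $\Phi$ by its
component $\Phi'$ orthogonal to $\ker b$. Since $[b,b^*]=1$, the operator
$\nu=b^*b$ has spectrum $\{0,1,2,\dots\}$, and
$b^Nb^{*N}=(\nu+1)\cdots(\nu+N)$. Thus $\Phi'=\one_{[1,\infty)}(\nu)\Phi$ and
$\|\Phi'\|\le\|b\Phi\|$. It follows that $\|B_t\Phi'\|\le2\pi c_N\|b\Phi\|$ and
\[
  \|b^{*N}\Phi'\|^2=\sprod{\Phi'}{(\nu+1)\cdots(\nu+N)\Phi}
  \le\|b\Phi\|\,\|b^{*2N}\Phi\|,
\]
where we used $(\nu+1)^2\cdots(\nu+N)^2\le(\nu+1)\cdots(\nu+2N)$. The factor
$\|b^{*2N}\Phi\|$ converges as $t\to\pm\infty$, by \eqref{eq:scatt}. Finally,
$\Phi\in D(N_f^{1/2})$ by Lemma~\ref{lem:gs}(c), so
\[
  b\Phi=\sum_\lambda\int e^{i|k|t}\,\overline{f(k,\lambda)}\,a(k,\lambda)\Phi\,d^3k
\]
converges absolutely and tends to zero by the Riemann--Lebesgue lemma.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The reduction formula}

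\begin{proof}[Proof of Theorem~\ref{thm:red}]
Since $[A(0,s),a^*(f)]=\sprod{G_0}{f_s}$, the assertion reads
\begin{equation}\label{eq:red}
  a_+^*(\uf)\Phi-a_-^*(\uf)\Phi
  =ig\sum_{l=1}^N\xi(f_l)\otimes\prod_{m\ne l}a^*(f_m)\Omega+\cO(\alpha^{5/2}).
\end{equation}
The left side and the sum are symmetric $N$-linear functions of
$f_1,\dots,f_N\in\cD$. By polarization and scaling we may assume that
$f_1=\dots=f_N=f$ and $\|f\|=1$. By \eqref{eq:W3},
\[
  c_N\int_0^{2\pi}e^{-iN\theta}\,\xi(e^{i\theta}f)\otimes U(e^{i\theta}f)\Omega\,d\theta
  =N\,\xi(f)\otimes a^*(f)^{N-1}\Omega .
\]
Now take the same Fourier coefficient in Proposition~\ref{prop:coh} and apply
Lemma~\ref{lem:avg}.
\end{proof}

\noindent\textbf{Remark.} The time-translated version \cite[Theorem~4.1]{GZ}
follows at once. By \eqref{eq:scatt}, replacing $\uf$ by $\uf_\tau$ multiplies the
left side of \eqref{eq:red} by $e^{-iK\tau}$. On the leading term,
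\eqref{eq:duhamel} allows us to replace $e^{-iK\tau}$ by $e^{-iK_0\tau}$, at the
cost of $\cO(\alpha^3|\tau|)$.

\subsection{The eigenfunction expansion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:red},
\[
  \Phi^+_\alpha-\Phi_\alpha^-
  =ig\sum_{l=1}^n\sqrt{m_l}\;\xi(f_l)\otimes\eta_l+\cO(\alpha^{5/2}),
\]
where $\eta_l$ is the normalized Fock state with occupation numbers
$m_1,\dots,m_l-1,\dots,m_n$. The $\eta_l$ are orthonormal. So the left side of
\eqref{eq:main} equals
$\alpha^3\sum_lm_l\|\one_{ac}(\hel)\xi(f_l)\|^2+\cO(\alpha^4)$, and it remains to
show that $\|\one_{ac}(\hel)\xi(f)\|^2=P^{(3)}(f)$.

We have $\sprod{\Omega}{\mathbf E(0,t)a^*(f)\Omega}=-\partial_t\sprod{G_0}{f_t}$.
By \eqref{eq:j} and Fourier inversion,
\[
  \mathcal E(r):=\int_{-\infty}^\infty e^{irt}
  \sprod{\Omega}{\mathbf E(0,t)a^*(f)\Omega}\,dt=2\pi i\,rj(r).
\]
Lemma~\ref{lem:gs}(a),(b) with $\alpha=0$ gives $x\pel\in D(|x|^2)$ and
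$2p\pel=ihx\pel$. Hence \eqref{eq:xi} becomes $\xi(f)=\mathcal E(h)\cdot x\pel$.

By (ii), the map $(T\psi)(q)=\sprod{\ph_q}{\psi}$ extends to a bounded operator on
$L^2(\R^3)$ with $\|T\psi\|=\|\one_{ac}(\hel)\psi\|$. For $\psi\in C_0^\infty$ the
function $\hel\psi$ has compact support, so (iii) gives $T\hel\psi=q^2T\psi$. Since
$C_0^\infty$ is a core, $T$ intertwines the resolvents of $\hel$ and $q^2$. By
Stone--Weierstrass, $TF(\hel)=F(q^2)T$ for all continuous $F$ vanishing at
infinity. Therefore
\[
  (T\xi(f))(q)=\mathcal E(q^2-E_0)\cdot\sprod{\ph_q}{x\pel},
\]
and $\|\one_{ac}(\hel)\xi(f)\|^2=\|T\xi(f)\|^2=P^{(3)}(f)$.
\end{proof}

\appendix
\section{Uniform estimates}

The following two lemmas do not depend on Sections~3 and~4.

\begin{lemma}\label{lem:pert}
We have $|E_\alpha-E_0|\le Cg$. For $\psi\in D(H_0)$,
\begin{equation}\label{eq:rel}
  \|(K-K_0)\psi\|\le Cg\big(\|(H_f+1)^{1/2}p\psi\|+\|(H_f+1)\psi\|\big)
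  \le Cg\|(K_0+1)\psi\|.
\end{equation}
For $\chi\in H^1(\R^3)$, $\eta\in D(H_f)$ and $s\in\R$,
\begin{equation}\label{eq:duhamel}
  \big\|(e^{iKs}-e^{iK_0s})\,\chi\otimes\eta\big\|
  \le Cg|s|\,\|\chi\|_{H^1}\|(H_f+1)\eta\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $W=H_\alpha-H_0=2gA(\alpha x)\cdot p+g^2A(\alpha x)^2$. The norm of
$(1+\omega^{-1})^{1/2}G_y$ is finite and independent of $y$. So the usual bounds on
creation and annihilation operators give
\[
  \|A_i(y)^m\eta\|\le C\|(H_f+1)^{m/2}\eta\|,\qquad m=1,2,
\]
uniformly in $y$. Together with $p^2\le C(h+1)$ this shows that
$\pm W\le Cg(K_0+1)$, whence $|E_\alpha-E_0|\le Cg$. As $K-K_0=W+E_0-E_\alpha$, the
first inequality in \eqref{eq:rel} follows. For the second, use
$\|(H_f+1)^{1/2}p\psi\|^2=\sprod{p^2\psi}{(H_f+1)\psi}$.

For $\chi\in H^2$, Duhamel's formula bounds the left side of \eqref{eq:duhamel} by
\[
  |s|\,\sup_r\big\|(K-K_0)\,e^{ihr}\chi\otimes e^{iH_fr}\eta\big\|.
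\]
Now apply the first inequality in \eqref{eq:rel}, and note that $e^{ihr}$ is
uniformly bounded on $H^1$, the form domain of $h$. The result extends to
$\chi\in H^1$ by density.
\end{proof}

\begin{lemma}\label{lem:gs}
For $0\le\alpha\le\alpha_0$:
\begin{itemize}
\item[(a)] $\|\wt x^n\Phi\|+\|\wt x^n\Pi\Phi\|\le C_n$ for every $n\ge0$;
\item[(b)] $x\Phi\in D(K)$ and $2\Pi\Phi=iKx\Phi$;
\item[(c)] $\|N_f^{1/2}\Phi\|\le Cg$ and $\|\Pi\Phi-p\Phi_0\|\le Cg$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $K\Phi=0$, \eqref{eq:rel} gives $\|K_0\Phi\|\le Cg(\|K_0\Phi\|+1)$. For small
$\alpha_0$ we conclude that
\begin{equation}\label{eq:K0}
  \|K_0\Phi\|\le Cg,\qquad \|p\Phi\|+\|A(\alpha x)\Phi\|\le C .
\end{equation}

(a) The case $n=0$ follows from \eqref{eq:K0}. As $E_\alpha\le E_0+Cg$ and $E_0<0$,
there are $R,\delta>0$ with $V(x)-E_\alpha\ge\delta$ for $|x|\ge R$ and
$\alpha\le\alpha_0$. Let $u(x)$ be real, bounded, Lipschitz, and zero for
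$|x|\le R$. Then $u^2\Phi$ lies in the form domain of $K$, and
$\Pi u^2\Phi=u^2\Pi\Phi-2iu(\nabla u)\Phi$. Hence
\[
  0=\sprod{u^2\Phi}{K\Phi}\ge
  \|u\Pi\Phi\|^2-2\|(\nabla u)\Phi\|\,\|u\Pi\Phi\|+\delta\|u\Phi\|^2,
\]
so that $\frac12\|u\Pi\Phi\|^2+\delta\|u\Phi\|^2\le2\|(\nabla u)\Phi\|^2$. Take
$u=\min\{(|x|-R)_+,M\}^n$, for which $|\nabla u|\le n|x|^{n-1}$, and let
$M\to\infty$. This proves (a) by induction on $n$.

(b) Pair the identity $[x,K]=2i\Pi$, valid on the core
$C_0^\infty\otimes D(H_f)$, with $\Phi$. Since $x\Phi$ is square integrable by (a),
and $K$ is self-adjoint, the claim follows.

(c) We write $k$ for $(k,\lambda)$. For bounded $\phi$ with compact support away
from $k=0$, we have
$[K,a^*(\phi)]=a^*(\omega\phi)+2g\sprod{G_{\alpha x}}{\phi}\cdot\Pi$ on a core of
$K$. Pairing this with $\Phi$ yields the usual pull-through formula: for almost
every $k$,
\[
  a(k)\Phi=-2g\,(K+|k|)^{-1}G_{\alpha x}(k)\cdot\Pi\Phi .
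\]
Split $G_{\alpha x}=G_0+(G_{\alpha x}-G_0)$. In the first term use (b) and
$\|K(K+|k|)^{-1}\|\le1$. In the second use
$|G_{\alpha x}(k)-G_0(k)|\le\alpha|k||x||G_0(k)|$ and
$\|(K+|k|)^{-1}\|\le|k|^{-1}$. This gives
\[
  \|a(k)\Phi\|\le g\,|G_0(k)|\,\big(\||x|\Phi\|+2\alpha\||x|\Pi\Phi\|\big).
\]
Since $G_0\in L^2$, part (a) implies $\|N_f^{1/2}\Phi\|\le Cg$.

Let $P_0$ be the projection onto $\Phi_0$, and let $\gamma>0$ be the spectral gap
of $h$. Then $1-P_0\le N_f+\gamma^{-2}K_0^2$. By $\sprod{\Phi}{\Phi_0}\ge0$ and
\eqref{eq:K0},
\[
  \|\Phi-\Phi_0\|^2\le2\|(1-P_0)\Phi\|^2\le Cg^2 .
\]
Using $K_0\Phi_0=0$ and \eqref{eq:K0} once more, we obtain
\[
  \|\Pi\Phi-p\Phi_0\|\le C\|(K_0+1)(\Phi-\Phi_0)\|+g\|A(\alpha x)\Phi\|\le Cg .
  \qedhere
\]
\end{proof}

\end{document}
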